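\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{\indent Theorem}[section]
\newtheorem{Prop}[Thm]{\indent Proposition}
\newtheorem{Lemma}[Thm]{\indent Lemma}
\newtheorem{Comp}[Thm]{\indent Complement}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{\indent Definition}
\newtheorem{Rem}[Thm]{\indent Remark}
\renewcommand{\qedsymbol}{\textbf{q.e.d.}}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\FH}{\mathfrak{H}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\FT}{\mathfrak{T}}
\newcommand{\FX}{\mathfrak{X}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Mgm}{M_{gm}}
\newcommand{\DM}{DM^{eff}_-(k)}
\newcommand{\RC}{\mathbf{R}C}
\newcommand{\uC}{\underline{C}}
\newcommand{\tR}{\widetilde{R}}
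\newcommand{\hV}{\widehat{V}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\longto}{\longrightarrow}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title{On dilatations and the boundary motive\\ of a Shimura variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Wildeshaus's formulae for the motives of the
boundary strata of a Shimura variety. One equivariant algebraic
correspondence takes the place of Artin approximation and of completed
motives.

\medskip\noindent
Keywords: boundary motives, Shimura varieties, torus embeddings,
log products, dilatations.
\end{abstract}

\noindent{\footnotesize Math.\ Subj.\ Class.\ (2020): 14G35 (14F42, 14M25).}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

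The \emph{boundary motive} of a variety $S$, defined by Wildeshaus in
\cite{W2}, sits in an exact triangle
\[
\partial\Mgm(S)\longto\Mgm(S)\longto\Mgm^c(S)\longto\partial\Mgm(S)[1].
\]
Given a compactification $j$ of $S$ with stratified boundary,
$\partial\Mgm(S)[1]$ is a successive extension of motives
$\Mgm(Y,i^!j_!\,\BZ)$, one for each stratum $Y$. For the Baily--Borel
compactification of a Shimura variety, the $\ell$-adic counterpart of these
objects was determined by Pink \cite{P2}, confirming a conjecture of Harder,
and the Hodge theoretic one by Burgos and Wildeshaus \cite{BW}. The motives
themselves are given by the main theorem of \cite{W3}. For a stratum $S_1^K$,
it provides a canonical isomorphism
\[
\Mgm(S_1^K,i_g^!j_!\,\BZ)\isoto
R\Gamma\bigl(\Delta_1,\Hom(\BZ(U_1(\BR)),\Mgm(S^{K_1}))\bigr)[u_1].
\]
Here $\Delta_1$ is an arithmetic group, $S^{K_1}$ is a mixed Shimura variety
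which is a torsor under a torus of dimension $u_1$, and $\BZ(U_1(\BR))$ is a
group of orientations.

Our purpose is a simpler proof of this result (Theorem~\ref{BB}). As in
\cite{W3}, we work with integral coefficients, in effective Nisnevich motives
over the reflex field, and we show that the isomorphism is independent of
auxiliary choices. The formula for toroidal strata (Theorem~\ref{tor}) comes
out of the same argument.

\medskip
Let us explain where the difficulty lies. One may replace the Baily--Borel
compactification by a toroidal one, and $S_1^K$ by its inverse image $Y$,
which is closed in some open subset $W$. The formal completion of $W$ along
$Y$ is the quotient by $\Delta_1$ of a formal completion of a torus embedding
$V\supset S^{K_1}$. This uniformization is transcendental, so it does not act
on finite correspondences in any evident way. Moreover, $\Delta_1$ is in general
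infinite. In \cite{W3}, the first problem is met by \emph{analytical
invariance} \cite[Sect.~5]{W2}, which rests on Artin approximation. The second
leads to a theory of equivariant \emph{completed motives}. The completed
motive attached to $V$ is then computed by an inductive construction of
\v{C}ech resolutions.

We replace the uniformization by a diagram of schemes
\[
W\longleftarrow\tR\longto V,
\]
on which $\Delta_1$ acts. Informally, $\tR$ consists of pairs of points which
correspond under the uniformization \emph{modulo an equation of $Y$}, and this
is an algebraic condition. Near $Y$ and its inverse images, and locally up to
\'etale excision, $\tR$ is an affine space over $V$ and a disjoint union of
affine spaces over $W$ indexed by $\Delta_1$. Homotopy invariance then shows
that the motive we seek is the object of derived $\Delta_1$-\emph{co}invariants
of an ordinary motive attached to $V$ (Theorem~\ref{inv}). One bar complex
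computes the latter. Poincar\'e duality on an open cone finally converts
coinvariants into invariants, and produces the shift and the orientation
(Proposition~\ref{toric}).

\medskip
The construction of $\tR$ is borrowed from ramification theory. It is the
dilated log product of Saito \cite[Sect.~2.3]{Sa} and Abbes--Saito
\cite[Sect.~5]{AS}, with the diagonal replaced by the graph of a formal map;
for log products, see also \cite[Sect.~1.1]{KS}. The local argument in
Section~\ref{sdil} is patterned on the proof of homotopy purity in \cite{MV}.
The exchange of coinvariants and invariants is the mechanism of
Bieri--Eckmann duality \cite{BE}, familiar for arithmetic groups from
\cite{BS}. From \cite{P2,W3} we keep the passage to a toroidal
compactification, and from \cite[Lemma~4.7]{W3} the observation, reproved
below, that an affine torus embedding contracts into its boundary.

Analytical invariance was extended to other cohomology theories by D\'eglise
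\cite[Thm.~1.4.6]{D}, again by Artin approximation. Motivic neighbourhoods of
normal crossing divisors are studied in \cite{L,DDO}, and the Artin part of the
degeneration in the Baily--Borel compactification in \cite{AZ}. We use none of
these results, nor those of \cite{W2,W3}. Our external inputs are the basic
properties of Voevodsky's category recalled in Section~\ref{smot}, and the
geometry of toroidal compactifications stated in Sections~\ref{stor}
and~\ref{sBB}. Both are also inputs to \cite{W3}.

\section{Notations for motives}\label{smot}

Let $k$ be a field of characteristic zero. Unless they are local, schemes are
separated and locally of finite type over $k$. Sheaves are Nisnevich sheaves
with transfers, and complexes are bounded above. We write $L(W)$ for the sheaf
of finite correspondences to $W$. The singular simplicial complex $\uC_*$
induces a triangulated functor $\RC$ from the derived category of sheaves to
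$\DM$ \cite[Prop.~3.2.3]{V}, and $\Mgm(W)=\RC(L(W))$.

A morphism of complexes is an \emph{equivalence} if $\RC$ makes it invertible.
An example is $L(\BA^1_W)\to L(W)$. Equivalences are stable under direct sums
and filtered direct limits, because $\uC_*$ commutes with these.

\begin{Def}
A \emph{triple} $(W,\partial W,Y)$ is a scheme $W$ with closed subsets
$Y\subset\partial W\subset W$. We put
\[
L_Y(W):=L(W)\big/\bigl(L(\partial W)+L(W-Y)\bigr),\qquad
M_Y(W):=\RC(L_Y(W)).
\]
For a $W$-scheme $W'$, we form $L_Y(W')$ using the inverse images of
$\partial W$ and $Y$.
\end{Def}

The sheaf $L_Y(W)$ has the resolution
\begin{equation}\label{res}
L(\partial W-Y)\longto L(\partial W)\oplus L(W-Y)\longto L(W).
\end{equation}
Thus $M_Y(W)$ is the object denoted $\Mgm(Y,i^!j_!\,\BZ)$ in
\cite[Def.~3.1]{W2}, where $i$ and $j$ are the immersions of $Y$ and
$W-\partial W$. If $Y$ is only locally closed, one first replaces $W$ by an
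open subset in which $Y$ is closed. By (c) below, it does not matter which.

\begin{Lemma}\label{basic}
Let $(W,\partial W,Y)$ be a triple.

\noindent
(a) On open subsets of $W$, the functor $L_Y$ commutes with filtered unions,
and there are exact sequences
\[
0\to L_Y(U\cap U')\to L_Y(U)\oplus L_Y(U')\to L_Y(U\cup U')\to0.
\]
(b) If $Y$ is the disjoint union of subsets $Y_a$ open in $Y$, then
$L_Y(W)=\bigoplus_aL_Y(W-(Y-Y_a))$.

\noindent
(c) If $W'\to W$ is \'etale, and an isomorphism over $Y$, then
$L_Y(W')\to L_Y(W)$ is an isomorphism.

\noindent
(d) The map $L_Y(\BA^d_W)\to L_Y(W)$ is an equivalence.

\noindent
(e) If $W$ is of finite type, and $W'\to W$ is proper and an isomorphism over
$W-\partial W$, then $L_Y(W')\to L_Y(W)$ is an equivalence.
\end{Lemma}

\begin{proof}
We look at stalks, as in \cite[Prop.~3.1.3]{V}. Let $O$ be the Henselization of
a smooth scheme at a point. Then $L(W)(O)$ is free on the integral closed
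$c\subset O\times W$ which are finite and surjective over $O$. Each $c$ is
local and Henselian, so it lies over an open subset of $W$ as soon as its
closed point does. Hence $L_Y(W)(O)$ is free on those $c$ whose closed point
lies over $Y$ and whose generic point does not lie over $\partial W$. This
gives (a) and (b). In (c), a morphism from a Henselian local scheme to $W$
sending the closed point to $Y$ lifts uniquely to $W'$. So the two bases
correspond bijectively, each $c$ being isomorphic to its lift.

Part (d) follows from \eqref{res}. In (e), the map
$L(W')/L(\partial W')\to L(W)/L(\partial W)$ is an equivalence, by Voevodsky's
abstract blow-up triangle \cite[Prop.~4.1.3]{V}. The same holds over $W-Y$,
and we pass to the quotient.
\end{proof}

Let $H$ be a group, $F_*\to\BZ$ a free $\BZ H$-resolution, and $\CF$ a complex
of sheaves with $H$-action. The derived coinvariants and invariants are
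\[
L\Lambda(H,\CF)=F_*\otimes_{\BZ H}\CF,\qquad
R\Gamma(H,\CF)=\Hom_{\BZ H}(F_*,\CF).
\]
We use the second only when $F_*$ is bounded and finitely generated. Both
functors preserve quasi-isomorphisms and commute with $\uC_*$. Hence they carry
equivariant equivalences to equivalences. We apply them to $\RC(\CF)$ through
its representative $\uC_*(\CF)$. If the terms of $\CF$ are \emph{induced},
i.e., of the form $\BZ H\otimes\mathcal G$, then $L\Lambda(H,\CF)\to\CF_H$ is a
quasi-isomorphism.

\section{The motive of a dilatation}\label{sdil}

Let $(W,\partial W,Y)$ be a triple in which $Y$ is given as an effective
Cartier divisor, with local equation $h$. Let $R\to W$ be smooth, and let
$Z\subset R\times_WY$ be a closed subscheme, with ideal $J\subset\CO_R$.

\begin{Def}
The \emph{dilatation} of $R$ in $Z$ is the affine $R$-scheme
$\tR:=\Spec\CO_R[J/h]$, where $\CO_R[J/h]$ is the subalgebra of $\CO_R[1/h]$
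generated by $J/h$.
\end{Def}

Three properties are immediate from the definition (see also
\cite[Sect.~2]{MRR}). Dilatation commutes with flat base change on $R$. The
divisor $\{h=0\}$ of $\tR$ maps into the subscheme $Z$. Conversely, if $h$ is a
non-zero-divisor on an $R$-scheme whose divisor $\{h=0\}$ maps into $Z$, then
that scheme admits a unique $R$-morphism to $\tR$.

\begin{Prop}\label{dil}
Suppose that a group $H$ acts on the $W$-scheme $R$, preserves $Z$, and makes
$Z\to Y$ a Zariski locally trivial $H$-torsor. Then
\[
L\Lambda(H,L_Y(\tR))\longto L_Y(W)
\]
is an equivalence.
\end{Prop}

\begin{proof}
Consider the open subsets of $W$ such that the claim holds over each of their
open subsets. By Lemma~\ref{basic}\,(a), this class is closed under unions. It
contains $W-Y$, where both sides vanish. So we may shrink $W$ around a point
of $Y$.

We may then assume that $Z=\coprod_{\gamma\in H}\gamma Z_0$, with
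$Z_0\cong Y$. By Lemma~\ref{basic}\,(b), the sheaf $L_Y(\tR)$ is induced from
the corresponding sheaf for $R-(Z-Z_0)$. This reduces us to $H=1$ and
$Z\cong Y$.

By Lemma~\ref{basic}\,(c), we are free to replace $R$ by an open neighbourhood
of $Z$. Shrinking $W$ and $R$, we arrange that $W$ is affine, that $h$ is
defined on $W$, and that there is an \'etale $W$-morphism
$x=(x_1,\dots,x_d):R\to\BA^d_W$. After subtracting functions on $W$, the $x_i$
vanish on $Z$. Now $Z$ is a section of the \'etale $Y$-scheme $\{h=x=0\}$, and
so is open in it. Removing its complement from $R$, we get
$J=(h,x_1,\dots,x_d)$. Flat base change along $x$ gives
\[
\tR=\{(r,t)\in R\times\BA^d\mid x(r)=h\,t\}.
\]
Therefore $t:\tR\to\BA^d_W$ is a base change of $x$, and is \'etale. Over $Y$,
it is the isomorphism $Z\times\BA^d\to Y\times\BA^d$. Parts (c) and (d) of
Lemma~\ref{basic} prove the claim over $W$, and over all its open subsets.
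\end{proof}

\section{Motives of formal coverings}\label{scov}

Fix triples $(W,\partial W,Y)$ and $(V,\partial V,Z)$. Assume that $W$ and $V$
are smooth, that $\partial W$ and $\partial V$ are reduced normal crossing
divisors, and that $W$ is of finite type. Let $H$ act on the second triple.
Write $\hW$ and $\hV$ for the formal completions along $Y$ and $Z$.

\begin{Def}
(a) A \emph{formal $H$-covering} is a $k$-morphism $f:\hV\to\hW$ with
$f^*\partial W=\partial V$ which, Zariski locally on $\hW$, is equivariantly
isomorphic to the projection $H\times\hW\to\hW$.

\noindent
(b) A \emph{marking} of $f$ is a pair of decompositions
\[
\partial W=D_1+\dots+D_n,\qquad\partial V=E_1+\dots+E_n
\]
into smooth divisors, possibly empty or disconnected, with the following
properties. Each $E_r$ is $H$-stable, $f^*D_r=E_r$ on $\hV$, and there is a set
$I$ of indices with $Y=\bigcup_{r\in I}D_r$ and $Z=\bigcup_{r\in I}E_r$.
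\end{Def}

\begin{Thm}\label{inv}
A formal $H$-covering $f$ which admits a marking induces an isomorphism
\[
f_*:L\Lambda(H,M_Z(V))\isoto M_Y(W)
\]
in $\DM$.
\end{Thm}

\begin{proof}
Choose a marking and integers $m_r>0$ for $r\in I$, and regard $Y$ and $Z$ as
the divisors $\sum m_rD_r$ and $\sum m_rE_r$. (One can take $m_r=1$; other
values serve in Complement~\ref{nat}.)

Let $R\to W\times V$ be the \emph{log product}. It classifies $n$-tuples of
isomorphisms between the pull-backs of $\CO(D_r)$ and $\CO(E_r)$ which respect
the canonical sections. If $a_r$ and $b_r$ are local equations of $D_r$ and
$E_r$, then locally
\[
R=\{b_1=v_1a_1,\ \dots,\ b_n=v_na_n\}\subset W\times V\times\BG_m^n .
\]
The differentials of these equations relative to $W$ are $db_r-a_r\,dv_r$.
They are linearly independent at each point of $R$. Indeed, if $a_r\ne0$
there, then the $r$-th is the only one involving $dv_r$. For the remaining $r$
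we have $b_r=0$, and these $db_r$ are independent because $\partial V$ has
normal crossings. So $R$ is smooth over $W$, and by symmetry over $V$.

The divisors $D_r$ and $E_r$ have the same pull-back to $R$. Hence so do $Y$
and $Z$, and so do $\partial W$ and $\partial V$. The group $H$ acts on $R$
through its action on $V$.

Setting $v_r=b_r/f^*a_r$ lifts the graph of $f$ to an equivariant morphism
$s:\hV\to R$. Its restriction to the scheme $Z$ is a section of
$R\times_VZ\to Z$, hence a closed immersion. Let $\tR$ be the dilatation of $R$
in $s(Z)$. This is the same scheme whether we regard $R$ as lying over $(W,Y)$
or over $(V,Z)$, and $L_Y(\tR)=L_Z(\tR)$. We obtain
\begin{equation}\label{zigzag}
L_Y(W)\longleftarrow L\Lambda(H,L_Y(\tR))\longto L\Lambda(H,L_Z(V)).
\end{equation}
The projection $s(Z)\to Y$ is the restriction of $f$, a Zariski locally trivial
$H$-torsor. By Proposition~\ref{dil}, the left arrow is an equivalence. The
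projection $s(Z)\to Z$ is an isomorphism. By Proposition~\ref{dil} for the
trivial group, the equivariant map $L_Z(\tR)\to L_Z(V)$ is an equivalence, and
hence so is the right arrow.
\end{proof}

The next statement is needed only to show that our isomorphisms are canonical.

\begin{Comp}\label{nat}
(a) The isomorphism $f_*$ depends neither on the marking nor on the $m_r$.

\noindent
(b) Let $f':\hV'\to\hW'$ be a second formal $H$-covering admitting a marking.
Let $\phi:W'\to W$ and $\psi:V'\to V$ be morphisms, with $\psi$ equivariant.
Suppose that $\partial W',Y',\partial V',Z'$ are the set-theoretic inverse
images of $\partial W,Y,\partial V,Z$, and that $f\psi=\phi f'$ on $\hV'$.
Then $f_*\psi_*=\phi_*f'_*$.
\end{Comp}

\begin{proof}
It is enough to prove (b) for choices of markings and multiplicities such that
$Y'\ge\phi^*Y$. Indeed, (a) then follows by taking $\phi$ and $\psi$ to be the
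identities, and comparing two choices with a third whose multiplicities are
large. After that, $Y'\ge\phi^*Y$ is no restriction.

Away from the boundaries, $R$ and $R'$ are ordinary products, and
$\phi\times\psi$ gives a rational map $\chi$ from $R'$ to $R$. Let $z\in Z'$.
Near $f'(z)$, the function $\phi^*a_r$ is a unit times a monomial in those
$a'_l$ which vanish at $f'(z)$. Near $z$, the function $\psi^*b_r$ is a unit
times the \emph{same} monomial in the $b'_l$, as one sees from $f\psi=\phi f'$
in the completed local ring. Their ratio is thus a unit times a monomial in
the $v'_l$, and so is a unit near $s'(z)$. Hence the domain of definition of
$\chi$, which is $H$-stable, contains $s'(Z')$. By Lemma~\ref{basic}\,(c), we
may replace $R'$ by this domain.

We have $\chi s'=s\psi$, since both sides lift the same map to $W\times V$ and
the $a_r$ are non-zero-divisors on $\hV'$. As $Y'\ge\phi^*Y$, the pull-back of
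$Y$ to $\tR'$ is a Cartier divisor mapping into $s'(\psi^*Z)$, which $\chi$
sends into $s(Z)$. So $\chi$ lifts uniquely, and hence equivariantly, to
$\tR'\to\tR$. Together with $\phi$ and $\psi$, this lift is a morphism between
the two diagrams \eqref{zigzag}.
\end{proof}

\section{Relative motives of torus embeddings}\label{storic}

Let $T$ be a split torus of dimension $u$, with cocharacter group $N$, and let
$\BZ(N_\BR):=\bigwedge^uN$ be the group of orientations of $N_\BR$. Let $X$ be
a $T$-torsor over a non-empty smooth scheme $B$ of finite type. A fan $\Sigma$
in $N_\BR$, possibly infinite, defines a relative torus embedding $X\subset V$
\cite[5.5]{P1}. Write $\sigma\le\tau$ if $\sigma$ is a face of $\tau$, and
$\tau^\circ$ for the relative interior of $\tau$. The scheme $V$ has one
stratum for each cone. The strata of the faces of $\tau$ form an open subset
$V_\tau$, affine over $B$, and $V_0=X$.

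Fix a subset $\FT\subset\Sigma-\{0\}$, and a group $H$ acting compatibly on
$T$, $X$ and $B$ and preserving $\Sigma$ and $\FT$. We assume:
\begin{itemize}
\item[$(\alpha)$] if $\tau\in\FT$ and $\tau\le\sigma\in\Sigma$, then
$\sigma\in\FT$;
\item[$(\beta)$] all cones of $\Sigma$ are smooth;
\item[$(\gamma)$] the set $\Omega:=\bigcup_{\tau\in\FT}\tau^\circ$ is open in
$N_\BR$ and contractible, and each of its points has a neighbourhood meeting
only finitely many $\tau\in\FT$;
\item[$(\delta)$] $H$ acts freely on $\FT$.
\end{itemize}
Put $\partial V:=V-X$, and let $Z$ be the union of the strata indexed by $\FT$.
It is closed by $(\alpha)$. The \emph{barycentre} $e_\sigma$ of a cone
$\sigma\neq0$ is the sum of the primitive generators of its rays.

\begin{Prop}\label{toric}
If $H\backslash\FT$ is finite, then $\BZ$ has a bounded resolution by finitely
generated free $\BZ H$-modules, and there is a canonical isomorphism
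\[
L\Lambda(H,M_Z(V))\isoto R\Gamma\bigl(H,\Hom(\BZ(N_\BR),\Mgm(X))\bigr)[u].
\]
\end{Prop}

\begin{proof}
Put $L_\sigma:=L(V_\sigma)/L(V_\sigma-X)$. Form the complex with
$\bigoplus_{\sigma_0<\dots<\sigma_p}L_{\sigma_0}$ in homological degree $p$,
the differential being the alternating sum of the maps omitting one cone.
Divide it by the subcomplex of flags contained in $\Sigma-\FT$. The quotient
\[
\CK_p=\bigoplus_{\sigma_0<\dots<\sigma_p,\ \sigma_p\in\FT}L_{\sigma_0}
\]
has an equivariant augmentation to $L_Z(V)$.

\emph{The augmentation is a quasi-isomorphism.} On stalks, everything splits
according to the cycles $c$ from the proof of Lemma~\ref{basic} which do not
lie over $\partial V$. Suppose that the closed point of $c$ lies over the
stratum of $\sigma$. Then $c$ occurs in $L_\tau$ exactly if $\tau\ge\sigma$.
So its summand in $\CK_*$ is the relative chain complex of the pair of ordered
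sets
\[
\{\tau\in\Sigma\mid\tau\ge\sigma\}\ \supset\
\{\tau\in\Sigma-\FT\mid\tau\ge\sigma\}.
\]
The first has a least element, and so is contractible. If $\sigma\notin\FT$,
the same is true of the second; if $\sigma\in\FT$, the second is empty. The
homology is therefore zero in the first case, and $\BZ$ in degree zero in the
second. This is the contribution of $c$ to $L_Z(V)$.

\emph{We have $\RC(L_\sigma)=0$ for $\sigma\ne0$.} The action of $\BG_m$
through the cocharacter $e_\sigma$ extends to
$\BA^1\times V_\sigma\to V_\sigma$. This homotopy preserves $V_\sigma-X$, is
the identity at $1$, and maps all of $V_\sigma$ into $V_\sigma-X$ at $0$. So
the identity of $\RC(L_\sigma)$ is zero.

Dividing $\CK_*$ by the subcomplex of flags with $\sigma_0\ne0$, we thus get
equivariant equivalences
\begin{equation}\label{bar}
L_Z(V)\longleftarrow\CK_*\longto A_*\otimes L(X),
\end{equation}
where $A_p$ is the free Abelian group on the flags
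$0<\sigma_1<\dots<\sigma_p$ with $\sigma_p\in\FT$. By $(\delta)$ and our
hypothesis, $A_p$ is a finitely generated free $\BZ H$-module.

To such a flag attach the oriented cell
$\BR_{>0}e_{\sigma_1}+\dots+\BR_{>0}e_{\sigma_p}$. These cells form the
barycentric subdivision of $\Omega$, which is locally finite by $(\gamma)$, and
the differential of $A_*$ is given by their incidence numbers. Let
$A^*\subset\Hom(A_*,\BZ)$ be the complex of finitely supported cochains. The
filtration by skeleta shows that it computes $H^*_c(\Omega,\BZ)$. Since
$\Omega$ is a contractible $u$-manifold, Poincar\'e duality says that this is
$\BZ(N_\BR)$, placed in degree $u$. Therefore
\[
F_*:=A^*[u]\otimes\BZ(N_\BR)
\]
is a bounded resolution of $\BZ$ by finitely generated free $\BZ H$-modules.

The terms of $A_*\otimes L(X)$ are induced. So by \eqref{bar}, the object
$L\Lambda(H,M_Z(V))$ is the image under $\RC$ of the source of the norm map
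\[
(A_*\otimes L(X))_H\longto\Hom_{\BZ H}(A^*,L(X)),\qquad
a\otimes x\longmapsto
\Bigl(\xi\mapsto\sum_{\gamma\in H}\xi(\gamma a)\,\gamma x\Bigr).
\]
This map is an isomorphism: in each degree, both sides are the sum of one copy
of $L(X)$ for each $H$-orbit of flags. Its target is
$\Hom_{\BZ H}\bigl(F_*,\Hom(\BZ(N_\BR),L(X))\bigr)[u]$.
\end{proof}

\begin{Comp}\label{refine}
Let $\Sigma'$ be a smooth $H$-stable fan obtained by subdividing each cone of
$\Sigma$ into finitely many, and let $\FT'$ consist of its cones with relative
interior in $\Omega$. Then the isomorphisms of Proposition~\ref{toric} for
$\Sigma'$ and $\Sigma$ are compatible with the natural map $V'\to V$.
\end{Comp}

\begin{proof}
Let $\rho(\sigma')$ be the smallest cone of $\Sigma$ containing
$\sigma'\in\Sigma'$. Apply $\rho$ to flags, sending those which acquire a
repetition to zero. This gives a morphism between the diagrams \eqref{bar}. It
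remains to see that the transpose $A^*\to A'^*$ induces the identity on
$H^u_c(\Omega,\BZ)$, so that it gives a morphism of resolutions of $\BZ$.

This transpose is induced by the piecewise linear map $g$ with
$g(e_{\sigma'})=e_{\rho(\sigma')}$. The linear homotopy from the identity to
$g$ is homogeneous and preserves $\sigma^\circ$ for every $\sigma\in\Sigma$.
Hence it is proper on each cone, and by $(\gamma)$ it is a proper homotopy on
$\Omega$. So $g$ acts trivially on $H^u_c(\Omega,\BZ)$.
\end{proof}

\begin{Thm}\label{main}
Let $(W,\partial W,Y)$ be a triple, with $W$ smooth of finite type and
$\partial W$ a normal crossing divisor. Then any formal $H$-covering
$f:\hV\to\hW$ induces an isomorphism
\[
M_Y(W)\isoto R\Gamma\bigl(H,\Hom(\BZ(N_\BR),\Mgm(X))\bigr)[u]
\]
in $\DM$.
\end{Thm}

\begin{proof}
Finitely many of the open sets $f(Z\cap V_\tau)$, $\tau\in\FT$, cover $Y$.
Every cone of $\FT$ is then conjugate to a face of one of these $\tau$, so
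$H\backslash\FT$ is finite.

To obtain a marking, we use the standard procedure which makes normal crossings
strict (cf.\ \cite[7.2]{dJ}). For $r=\dim W,\dots,2$ in turn, blow up the locus
where the strict transform of $\partial W$ has $r$ branches; at that stage,
this locus is smooth. Let $D^{(r)}$ be the final strict transform of the
exceptional divisor of step $r$, and $D^{(1)}$ that of $\partial W$. Do the same
on $V$, obtaining $H$-stable divisors $E^{(r)}$. On $V$, and \'etale locally on
$W$, this is barycentric subdivision: $E^{(r)}$ is the disjoint union of the
divisors of the rays through the $e_\sigma$ with $\dim\sigma=r$. So the
$D^{(r)}$ and $E^{(r)}$ are smooth, and their sums have normal crossings.

The centres are determined by the completed local rings together with the
boundary, so they correspond under $f$ at each step. Hence $f$ lifts uniquely
to a formal $H$-covering of the blow-ups, with $f^*D^{(r)}=E^{(r)}$. Replace
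both triples by their inverse images. This preserves $(\alpha)$--$(\delta)$,
and does not change $M_Y(W)$, by Lemma~\ref{basic}\,(e).

Now $Z$ is the union of the divisors attached to the $e_\sigma\in\Omega$.
Since $f$ is a surjective local isomorphism, $Y$ is likewise a union of
components of $\partial W$. Split each $D^{(r)}$ into two divisors, the union
of its components contained in $Y$ and the union of the others. Split each
$E^{(r)}$ in the same way with respect to $Z$. This is a marking, and we
conclude by Theorem~\ref{inv} and Proposition~\ref{toric}.
\end{proof}

\section{Notations for Shimura varieties}

Our terminology is that of \cite{P1}, and the symbols are those of \cite{W3}.
Let $(P,\FX)$ be mixed Shimura data, and let $k:=E(P,\FX)$ be the reflex field.
From now on, $K\subset P(\BA_f)$ is a \emph{neat} open compact subgroup, and we
assume:
\begin{itemize}
\item[$(+)$] the connected centre of the maximal reductive quotient of $P$ is
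isogenous to the product of a $\BQ$-split torus and a $\BQ$-torus with compact
group of real points.
\end{itemize}
Write $S^K$ for the canonical model over $k$ of the Shimura variety of
level~$K$.

Fix a proper admissible parabolic subgroup $Q$ of $P$, a rational boundary
component $(P_1,\FX_1)$ associated to $Q$ \cite[4.11]{P1}, and $g\in P(\BA_f)$.
Let $U_1\subset P_1$ be the subgroup of weight $-2$, and $u_1$ its dimension.
Put $K_1:=P_1(\BA_f)\cap gKg^{-1}$, and let $S^{K_1}$ be the Shimura variety of
$(P_1,\FX_1)$ of level $K_1$. It is also defined over $k$. In both of the
following sections, $j$ is the open immersion of $S^K$ into the compactification
under discussion.

\section{Strata of toroidal compactifications}\label{stor}

Let $S^K(\FS)$ be the toroidal compactification given by a $K$-admissible cone
decomposition $\FS$. Let $\sigma\times\{g\}\in\FS$ be a cone whose relative
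interior lies in the open cone of $(P_1,\FX_1)$. Denote its stratum by
$i_\sigma:S_\sigma\hookrightarrow S^K(\FS)$, and its group of orientations by
$\BZ(\sigma)$. We take $\sigma$ to be smooth, as are all cones in
\cite[Sect.~4]{W3}, where $\BZ(\sigma)$ is introduced.

\begin{Thm}[{\cite[Thm.~6.1]{W3}}]\label{tor}
In $\DM$, one has a canonical isomorphism
\[
\Mgm(S_\sigma,i_\sigma^!j_!\,\BZ)\isoto
\Hom(\BZ(\sigma),\Mgm(S^{K_1}))[\dim\sigma].
\]
\end{Thm}

\begin{proof}
The geometry is described in \cite[Thm.~1.13, Prop.~1.15, Lemma~1.16]{W1}. The
variety $X:=S^{K_1}$ is a torus torsor over $B:=S_\sigma$. The cone $\sigma$
defines an affine torus embedding $V$ whose closed stratum is $Z\cong B$. The
completion $\hV$ is canonically isomorphic to the completion of $S^K(\FS)$
along $S_\sigma$, compatibly with the boundaries. As $\sigma$ is smooth,
$S_\sigma$ is closed in a smooth open neighbourhood $W$ of finite type with
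normal crossing boundary. Apply Theorem~\ref{main} with $H=1$,
$\FT=\{\sigma\}$, and $\Sigma$ the set of faces of $\sigma$. The choice of $W$
is immaterial by Complement~\ref{nat}.
\end{proof}

\section{Strata of the Baily--Borel compactification}\label{sBB}

Now let $(P,\FX)=(G,\FH)$ be pure. Let $\pi:(P_1,\FX_1)\to(G_1,\FH_1)$ be the
quotient by the unipotent radical, and put
\[
\Delta_1:=\bigl(\Stab_{Q(\BQ)}(\FH_1)\cap P_1(\BA_f)\,gKg^{-1}\bigr)
\big/P_1(\BQ).
\]
This group acts on $S^{K_1}$ and on the pure Shimura variety $S^{\pi(K_1)}$.
The quotient $S_1^K:=\Delta_1\backslash S^{\pi(K_1)}$ is a stratum
$i_g:S_1^K\hookrightarrow(S^K)^*$ of the Baily--Borel compactification, and
every boundary stratum is of this form \cite[6.3, 7.6]{P1}.

Call a complete $K$-admissible cone decomposition \emph{good} if it satisfies
the conditions of \cite[(3.9)]{P2}. We use the following geometric facts, which
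also underlie the proof in \cite{W3}.
\begin{itemize}
\item[(P1)] Good decompositions $\FS$ exist. For such, $S^K(\FS)$ is smooth and
projective over $k$, with normal crossing boundary, and there is a proper
morphism $p:S^K(\FS)\to(S^K)^*$ which is the identity over $S^K$
\cite[(3.9)]{P2}.

\item[(P2)] The variety $X:=S^{K_1}$ is a torsor under a split torus $T$ of
dimension $u_1$, over a smooth Shimura variety $B$ attached to
$(P_1,\FX_1)/U_1$. The group $H:=\Delta_1$ acts compatibly on $T$, $X$ and $B$.
A good $\FS$ determines $\Sigma$ and $\FT$ satisfying $(\alpha)$--$(\delta)$,
where $\Omega$ is the open cone of the boundary component. The completion of
$S^K(\FS)$ along $p^{-1}(S_1^K)$ is canonically $\Delta_1\backslash\hV$,
compatibly with the boundaries, and the quotient map is Zariski locally trivial
\cite[(3.10) and p.~224]{P2}.

\item[(P3)] Any two complete admissible decompositions have a common good
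refinement. A refinement divides each cone into finitely many. It induces
morphisms of the compactifications and of the torus embeddings, which commute
with $p$ and with the formal quotient maps. The barycentric subdivision $\FS^b$
of a good $\FS$ is admissible, and on compactifications it induces the
blow-ups used in the proof of Theorem~\ref{main}. This is the functoriality of
toroidal compactification in $\FS$, together with the existence of smooth
projective refinements \cite[Chap.~6, 7, 9 and Thm.~12.4]{P1}.
\end{itemize}
The space $N_\BR$ is $U_1(\BR)$, up to a Tate twist. Following \cite{W3}, we
write $\BZ(U_1(\BR))$ for the $\Delta_1$-module $\BZ(N_\BR)$.

\begin{Thm}[{\cite[Thm.~7.1]{W3}}]\label{BB}
For pure Shimura data satisfying $(+)$ and neat $K$, one has a canonical
isomorphism
\[
\Mgm(S_1^K,i_g^!j_!\,\BZ)\isoto
R\Gamma\bigl(\Delta_1,\Hom(\BZ(U_1(\BR)),\Mgm(S^{K_1}))\bigr)[u_1]
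\]
in $DM^{eff}_-(E(G,\FH))$.
\end{Thm}

\begin{proof}
Choose a good $\FS$. Remove $\overline{S_1^K}-S_1^K$ from $(S^K)^*$, and let
$W$ be the inverse image under $p$ of what is left. Put $\partial W:=W-S^K$ and
$Y:=p^{-1}(S_1^K)$. By (P1) and Lemma~\ref{basic}\,(e), the morphism $p$
identifies $M_Y(W)$ with the left hand side. By (P2), there is a formal
$\Delta_1$-covering $\hV\to\hW$, and Theorem~\ref{main} identifies $M_Y(W)$
with the right hand side.

It remains to show independence of $\FS$. By construction, the isomorphism is
composed of $p$ and of those of Theorem~\ref{inv} and Proposition~\ref{toric},
all taken for $\FS^b$. Given good $\FS_1$ and $\FS_2$, use (P3) to choose a good
$\FS_3$ refining $\FS_1^b$ and $\FS_2^b$. Then $\FS_3^b$ also refines both. By
Complements~\ref{nat} and~\ref{refine}, the isomorphisms attached to $\FS_1$
and $\FS_2$ each coincide with the one attached to $\FS_3$.
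\end{proof}

\begin{Rem}
(a) As in \cite{W3}, ``canonical'' means independent of the cone decomposition
and of all other choices made in the construction. We have not compared our
isomorphism with the one constructed there.

\noindent
(b) The versions with compact support \cite[Cor.~6.2 and 7.2]{W3} are derived
there by duality from the statements of Theorems~\ref{tor} and~\ref{BB}. That
derivation applies unchanged.
\end{Rem}

\end{document}
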